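\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{The exact diameter of scale-free percolation with infinite degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Heydenreich, Hulshof and Jorritsma bounded the diameter of scale-free percolation on $\Zd$ by $\lceil d/(d-\alpha)\rceil$ for $\alpha<d$, and left open whether this is sharp. We compute the diameter exactly. Their bound is attained when the weight exponent satisfies $\tau\ge3$, but for $2<\tau<3$ the diameter grows only logarithmically in $1/(d-\alpha)$. We also give a series test that identifies the diameter for an arbitrary weight law, and use it to settle the critical curves, on which slowly varying corrections matter. Finally, for $\alpha=d$ and an arbitrary weight law, we decide when the diameter is finite, and find the asymptotics of graph distances when it is not.
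\end{abstract}
\maketitle

\section{Introduction}
Random graph models offer two explanations for the short distances observed in large networks:
\begin{itemize}
\item \emph{Hubs:} a path can climb through vertices of rapidly increasing degree. This happens in the Chung--Lu and Norros--Reittu graphs with power-law weights \cite{CL,NR}.
\item \emph{Long edges:} a single step can cover a large spatial distance. This happens in long-range percolation (LRP), where $x,y\in\Zd$ are joined with probability of order $|x-y|^{-\alpha}$.
\end{itemize}
Both mechanisms are present in \emph{scale-free percolation} (SFP), a model due to Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}. This paper determines how they combine when $\alpha\le d$. We allow any law for the weights.

\begin{definition}[Scale-free percolation]
Fix $d\ge1$ and $\alpha,\lambda>0$. Let $(W_x)_{x\in\Zd}$ be i.i.d.\ copies of a random variable $W$ with values in $(0,\infty)$. Independently, attach i.i.d.\ mean-one exponential variables $\xi_{xy}$ to the unordered pairs of distinct vertices. The edge $\{x,y\}$ is \emph{open} if
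\[
\xi_{xy}\le\lambda W_xW_y|x-y|^{-\alpha},
\]
where $|\cdot|$ is the $\ell_1$-norm. We write $G$ for the graph on $\Zd$ formed by the open edges, $d_G$ for its graph distance, and $\diam G=\sup_{x,y}d_G(x,y)$.
\end{definition}

Constant weights give LRP. The standard choice is
\begin{equation}\label{e:rv}
\P(W>w)=w^{-(\tau-1)}L(w),\qquad \tau>1,\quad L\text{ slowly varying},
\end{equation}
and one then puts $\gamma=\alpha(\tau-1)/d$.

We recall what is known. Degrees are infinite when $\alpha\le d$ or $\gamma<1$ \cite{DHH}. Benjamini, Kesten, Peres and Schramm \cite{BKPS} showed that LRP with $\alpha<d$ has diameter $\lceil d/(d-\alpha)\rceil$. Under the assumption $\P(W\ge w)\ge 1\wedge cw^{-(\tau-1)}$, Heydenreich, Hulshof and Jorritsma \cite[Theorem 2.1]{HHJ} proved that almost surely
\begin{equation}\label{e:old}
\diam G=2\quad\text{if }\gamma\le1,\qquad\qquad \diam G\le\lceil d/(d-\alpha)\rceil\quad\text{if }\alpha<d.
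\end{equation}
The second bound comes from a comparison with LRP and makes no use of hubs. Its sharpness, and a non-trivial lower bound, are left open in \cite[Section 2]{HHJ}. The bound reappears in the later phase diagram of Hao and Heydenreich \cite{HH}, and we know of no improvement.

\section{Main results}
Two cases are elementary. If $\E[W^{d/\alpha}]=\infty$, then by Borel--Cantelli infinitely many $v$ have $W_v\ge|v|^\alpha$. Given the weights, each is a common neighbour of a fixed pair of vertices independently, with probability bounded away from zero. Since also $\P(\{0,x\}\text{ is open})\to0$,
\begin{equation}\label{e:two}
\E[W^{d/\alpha}]=\infty\quad\Longrightarrow\quad\diam G=2\text{ almost surely}.
\end{equation}
If $\E[W^{d/\alpha}]<\infty$ and $\alpha>d$, then $G$ is locally finite, because $\sum_{v\ne0}(1\wedge y|v|^{-\alpha})\le Cy^{d/\alpha}$, and so an infinite cluster has infinite diameter. From now on we assume $\alpha\le d$. The parameter $\lambda>0$ is arbitrary throughout.

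\subsection*{The diameter for power-law weights}
Let $\alpha<d$. For $\tau>2$ define
\begin{equation}\label{e:D}
b=(\tau-2)\wedge1,\qquad \sigma_k=\sum_{i=1}^{k-1}b^{-(i\wedge(k-i))},\qquad
D=\min\Big\{k\ge2:\ \sigma_k\ge\frac{\alpha}{d-\alpha}\Big\},
\end{equation}
and for $1<\tau\le2$ put $D=2$.

\begin{theorem}[Exact diameter]\label{t:main}
Consider SFP with $\alpha<d$, and let $\tau>1$.
\begin{enumerate}
\item If $\P(W\ge w)\ge cw^{-(\tau-1)}$ for some $c>0$ and all $w\ge1$, then $\diam G\le D$ almost surely. For $\tau\ge3$ this holds without any assumption on $W$.
\item If $\E[W^p]<\infty$ for all $0<p<\tau-1$, then $\P(d_G(0,x)\ge D)\to1$ as $|x|\to\infty$, and $\diam G\ge D$ almost surely.
\end{enumerate}
In particular, $\diam G=D$ almost surely when $\P(W>w)\asymp w^{-(\tau-1)}$ as $w\to\infty$.
\end{theorem}

For $\tau\ge3$ we have $D=\lceil d/(d-\alpha)\rceil$, so \eqref{e:old} is sharp there. For $2<\tau<3$, however,
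\[
D=\frac{2\log(1/(d-\alpha))}{|\log(\tau-2)|}+O(1)\qquad\text{as }\alpha\uparrow d.
\]
For example, if $\tau=2.5$ and $\alpha=0.99d$, then the diameter is $11$, while \eqref{e:old} gives $100$.

\subsection*{The diameter for arbitrary weights}
A \emph{scale} is a number $R\in\{4,8,16,\dots\}$. Sums, minima and limits in $R$ are always taken over scales. To a scale we associate
\[
n=R^d,\qquad \Delta=\begin{cases}R^{d-\alpha}&\text{if }\alpha<d,\\ \log R&\text{if }\alpha=d,\end{cases}\qquad N=n/\Delta .
\]
Thus $1\le N\le R^\alpha$, with $N=R^\alpha$ when $\alpha<d$.

\begin{definition}[Layered graph]
The layered graph has layers $0,\dots,k$. Layers $0$ and $k$ consist of one vertex of weight $1$. The others consist of $n$ vertices each, with independent weights distributed as $W$. Given the weights, vertices of weights $w,w'$ in consecutive layers are joined independently with probability $1-e^{-ww'/N}$. Let $q_k(R)$ be the probability that a path of $k$ edges joins layer $0$ to layer $k$.
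\end{definition}

This graph has no geometry, and $q_k(R)$ is computed from $k-1$ steps of a one-dimensional Markov chain, see \eqref{e:chain} and \eqref{e:split}. Write $\P^{w,w'}$ for the law of SFP with $W_0=w$ and $W_x=w'$ fixed.

\begin{theorem}[Series test]\label{t:series}
Consider SFP with $\alpha<d$ and any weight law. For fixed $k\ge2$ and $w,w'>0$, uniformly in $x\neq0$,
\begin{equation}\label{e:twosided}
\P^{w,w'}(d_G(0,x)\le k)\asymp 1\wedge\sum_{R\ge|x|}q_k(R).
\end{equation}
Almost surely,
\[
\diam G=\min\Big\{k\ge2:\ \sum_Rq_k(R)=\infty\Big\}.
\]
This number does not depend on $\lambda$, and $d_G(0,x)$ equals it with probability tending to one as $|x|\to\infty$.
\end{theorem}

We evaluate the test for all laws of the form \eqref{e:rv}. When $\E[W]<\infty$, put
\[
\phi(s)=\E[W(1\wedge sW)],\qquad \psi(s)=\psi_R(s)=\Delta\,\phi(s),\qquad h_{j,R}(t)=1\wedge\psi_R^{j}(1/t),
\]
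where $\psi^j$ is the $j$-fold iterate. Let $w_R=\inf\{w:\P(W>w)\le R^{-d}\}$. We call $(\alpha,\tau)$ \emph{critical} if $2<\tau<3$ and $\sigma_D=\alpha/(d-\alpha)$.

\begin{theorem}[Slowly varying corrections]\label{t:crit}
Let $\alpha<d$ and assume \eqref{e:rv}. If $(\alpha,\tau)$ is not critical, then $\diam G=D$ almost surely. If it is critical, then almost surely $\diam G=D$ when $T=\infty$ and $\diam G=D+1$ when $T<\infty$, where
\[
T=\begin{cases}
\E[W^{d/\alpha}]&\text{if }D=2,\\[2pt]
\sum_R\int_0^\infty h_{j,R}(t)\,h_{j,R}(R^\alpha/t)\,\frac{dt}{t}&\text{if }D=2j+1,\\[4pt]
\sum_Rh_{j,R}(R^\alpha/w_R)^2&\text{if }D=2j+2\ge4.
\end{cases}
\]
If $L(w)\asymp(\log w)^\kappa$, then $T=\infty$ if and only if $\kappa\theta\sigma_D\ge-1$, where $\theta$ equals $b$, $b^j$ and $2b^{j+1}/(1+b)$ in the three respective cases.
\end{theorem}

\subsection*{Distances on the line $\alpha=d$}
By \eqref{e:two} we may assume that $\E[W]<\infty$. Define
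\[
J(R)=\inf\{j:\psi_R^j(R^{-d/2})\ge1\},\qquad J_x=\min_{R\ge|x|}J(R),\qquad J_\infty=\liminf_{R\to\infty}J(R).
\]

\begin{theorem}[Distances for $\alpha=d$]\label{t:line}
Consider SFP with $\alpha=d$ and any weight law of finite mean. Then $G$ is almost surely connected, and there is a constant $C$ such that
\[
\lim_{|x|\to\infty}\P\Big(|d_G(0,x)-2J_x|\le27+\frac{CJ_x}{\log\log|x|}\Big)=1.
\]
Almost surely $2J_\infty-6\le\diam G\le2J_\infty+27$. In particular, the diameter is finite if and only if $J_\infty<\infty$.
\end{theorem}

\begin{corollary}\label{c:line}
Let $\alpha=d$. If $\E[W^{1+\varepsilon}]<\infty$ for some $\varepsilon>0$, then $\diam G=\infty$ almost surely. The following hold with probability tending to one as $|x|\to\infty$.
\begin{enumerate}
\item If $\P(W>w)\asymp w^{-(\tau-1)}$ with $2<\tau<3$, then
\[
d_G(0,x)=\frac{2(\log\log|x|-\log\log\log|x|)}{|\log(\tau-2)|}+O(1).
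\]
\item If $\P(W>w)\asymp w^{-2}$, then $d_G(0,x)=(d/2+o(1))\log|x|/\log\log|x|$.
\item If $\E[W^2]<\infty$, then $d_G(0,x)=(d+o(1))\log|x|/\log\log|x|$.
\end{enumerate}
\end{corollary}

\subsection*{Related results and open questions}
\subsubsection*{Other regimes}
For $\alpha>d$, distances are doubly logarithmic when $1<\gamma<2$ \cite{DHH,HK}. For the polylogarithmic regime see \cite{HH,LLPS,CDK}. For LRP with $\alpha=d$, Coppersmith, Gamarnik and Sviridenko \cite{CGS} found the order of the diameter of a box, and Wu \cite{Wu} found the leading constant. Corollary \ref{c:line}(3) is the counterpart of these results.

\subsubsection*{Methods}
Climbing from weight $w$ to weight about $w^{1/(\tau-2)}$ is the classical way to build short paths in non-spatial graphs \cite{CL,NR,HHZ}. The use of independent dyadic annuli is taken from \cite{HHJ}, and the decoupling of layers below is the splitting argument of van den Berg and Kesten \cite{BK}. Our lower bounds on distances rest on Proposition \ref{p:compare}, which removes the geometry by a concavity argument and needs no truncation of the weights.

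\subsubsection*{The remaining case}
Our results identify the diameter exactly except when $\alpha=d$, $\E[W]<\infty$ and $J_\infty<\infty$. Under \eqref{e:rv} this can only happen at the point $(\alpha,\tau)=(d,2)$. In that case we determine it up to an absolute additive constant, and leave its exact value open.

\subsection*{Organization}
Section \ref{s:prelim} collects estimates for the layered graph. Theorems \ref{t:series} and \ref{t:main} are proved in Section \ref{s:diam}, Theorem \ref{t:crit} in Section \ref{s:crit}, and Theorem \ref{t:line} and its corollary in Section \ref{s:line}.

\section{Preliminaries: properties of the layered graph}\label{s:prelim}
Constants $c,C\in(0,\infty)$ may depend on $d,\alpha,\lambda$ and the law of $W$. They depend on the path length only where we say so. We often use that $(1-e^{-1})(1\wedge y)\le1-e^{-y}\le1\wedge y$ for $y\geq0$. Statements involving $\phi$ or $\psi$ presuppose $\E[W]<\infty$. These functions are continuous, concave and nondecreasing, and vanish at $0$. In particular $\psi(s)\ge c\Delta(1\wedge s)$.

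Fix a scale. Let $M_j$ be the total weight of the vertices of layer $j<k$ that are reached from layer $0$ in $j$ steps. This is a Markov chain, whose law does not depend on $k$:
\begin{equation}\label{e:chain}
M_0=1,\qquad M_{j+1}=\sum_{v=1}^nW_{j,v}\mathbf 1\{\xi_{j,v}\le M_jW_{j,v}/N\},
\end{equation}
with independent weights $W_{j,v}$ and exponential variables $\xi_{j,v}$. Let $M'$ be an independent copy of $M$. Exploring $i$ layers from one end and $j$ from the other, and then revealing the edges in between, gives
\begin{equation}\label{e:split}
q_{i+j+1}=\E\big[1-e^{-M_iM_j'/N}\big],\qquad i,j\ge0.
\end{equation}
One step of the chain is described by the function
\[
K(m,s)=1\wedge n\,\E\big[(1\wedge mW/N)(1\wedge sW)\big].
\]

\begin{lemma}\label{l:step}
For $m\ge0$ and $s,t>0$,
\begin{gather}
\tfrac14K(m,s)\le\E[1\wedge sM_{j+1}\mid M_j=m]\le K(m,s),\label{e:step}\\
\P(M_{j+1}\ge t\mid M_j=m)\ge\tfrac14\big(1\wedge n\P(W\ge t)(1\wedge mt/N)\big).\label{e:hub}
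\end{gather}
\end{lemma}
\begin{proof}
The upper bound holds because $y\mapsto1\wedge sy$ is subadditive. For the lower bound in \eqref{e:step}, note that
\[
\E[e^{-sM_{j+1}}\mid M_j=m]\le\exp\big(-n\E[(1-e^{-mW/N})(1-e^{-sW})]\big)
\]
and $(1-e^{-1})^3>1/4$. For \eqref{e:hub}, each of the $n$ summands in \eqref{e:chain} is at least $t$ with probability at least $\P(W\ge t)(1-e^{-mt/N})$, independently.
\end{proof}

\begin{lemma}\label{l:basic}
For $j\ge0$, $k\ge1$ and $t>0$,
\begin{gather}
\P(M_j\ge t)\le\E[1\wedge M_j/t]\le h_{j,R}(t),\label{e:tail}\\
q_{2j+1}\le2\psi^j(N^{-1/2}),\qquad q_{2j+2}\asymp\E[K(M_j,M_j'/N)],\label{e:q}\\
q_{k+1}\ge cq_k,\qquad q_k\ge c^k(1\wedge\Delta^{k-1}/N).\label{e:universal}
\end{gather}
\end{lemma}
\begin{proof}
Since $K(m,s)\le1\wedge m\psi(s)$, iterating \eqref{e:step} gives \eqref{e:tail}. The first claim in \eqref{e:q} follows from \eqref{e:split} and $1\wedge yy'\le(1\wedge y)+(1\wedge y')$. The second follows from \eqref{e:split} with $i=j+1$ and \eqref{e:step}.

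For $1/n\le s\le1$, the inequality $1\wedge yy'\ge(1\wedge y)(1\wedge y')$ gives $K(m,s)\ge\E[(1\wedge W)^2](1\wedge\Delta sm)$. Hence $\E[1\wedge sM_{j+1}]\ge c\,\E[1\wedge(1\wedge\Delta s)M_j]$. Now $q_k\asymp\E[1\wedge M_{k-1}/N]$, so \eqref{e:universal} follows by applying this once, respectively $k-1$ times, starting from $s=1/N$.
\end{proof}

\section{The diameter for $\alpha<d$: proofs of Theorems \ref{t:main} and \ref{t:series}}\label{s:diam}
We first bound SFP by the layered graph. The dependence on $k$ is tracked for use in Section \ref{s:line}. Let $\Lambda_R=[-R,R]^d\cap\Zd$, and note that
\begin{equation}\label{e:kernel}
\sum_{v\in\Lambda_R\setminus\{u\}}|u-v|^{-\alpha}\le C\Delta\qquad\text{for all }u\in\Lambda_R.
\end{equation}

\begin{proposition}\label{p:compare}
Let $\alpha\le d$. For all $k\ge1$, $x\ne0$ and $w,w'>0$,
\[
\P^{w,w'}(d_G(0,x)\le k)\le(1+w)(1+w')\,C^k\sum_{R\ge|x|}q_k(R).
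\]
\end{proposition}
\begin{proof}
By the first bound in \eqref{e:universal}, it suffices to treat self-avoiding paths $0=v_0,\dots,v_k=x$ of exactly $k$ edges. Given such a path, let $R\ge|x|$ be the smallest scale for which it lies in $\Lambda_R$. Some vertex of the path has norm at least $R/4$, so $|v_i-v_{i+1}|\ge R/(4k)$ for some $0\le i<k$. Fix $R$ and $i$, and let $\Pi$ be the set of self-avoiding paths in $\Lambda_R$ from $0$ to $x$ with $k$ edges and this property.

\emph{Step 1: decoupling.} Take independent copies $W_v^{(l)}$ of the weights, except that $W_0^{(0)}=w$ and $W_x^{(k)}=w'$. Take also independent copies $\xi^{(l)}_{u,v}$ of the edge variables, indexed by $l$ and by ordered pairs. We claim that the probability that some path in $\Pi$ is open does not decrease if each path uses $W^{(l)}_{v_l}$ for its $l$-th vertex and $\xi^{(l)}_{v_{l-1},v_l}$ for its $l$-th edge.

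Replace the finitely many original variables one at a time, conditioning on everything else. Let $Z$ be the variable to be replaced. If a path not using $Z$ is open, nothing changes. Otherwise, note that a self-avoiding path uses at most one copy of $Z$, and that openness is monotone in $Z$, in the same direction for all paths. So the event changes from $\bigcup_a\{Z\in H_a\}$ to $\bigcup_a\{Z_a\in H_a\}$, where the $Z_a$ are the copies and the $H_a$ are nested sets. The first event has probability $\max_a\P(Z\in H_a)$, and the second is at least as likely. This proves the claim.

Put $S_0=\{0\}$. Let $S_l$ consist of those $v\in\Lambda_R$ for which
\[
\xi^{(l)}_{u,v}\le\lambda W_u^{(l-1)}W_v^{(l)}|u-v|^{-\alpha}\quad\text{for some }u\in S_{l-1}\setminus\{v\},
\]
and let $X_l=\sum_{v\in S_l}W_v^{(l)}$. Define $X'_l$ in the same way, going backwards from $x$. With $j=k-1-i$, the first $i$ forward steps, the first $j$ backward steps and the family $\xi^{(i+1)}$ are independent. Since $R^\alpha\ge N$, a union bound over the long edge gives
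\begin{equation}\label{e:long}
\P^{w,w'}(\text{some path in $\Pi$ is open})\le Ck^\alpha\,\E[1\wedge X_iX_j'/N].
\end{equation}

\emph{Step 2: removing the geometry.} We show by induction on $l<k$ that
\begin{equation}\label{e:concave}
\E[1\wedge sX_l]\le(1+w)C^l\,\E[1\wedge sM_l]\qquad\text{for all }s>0.
\end{equation}
The case $l=0$ is clear. Given the first $l$ steps and $W_v^{(l+1)}=y$, the vertex $v$ belongs to $S_{l+1}$ with probability at most $1\wedge yf(v)$, where $f(v)=\lambda\sum_{u\in S_l\setminus\{v\}}W^{(l)}_u|u-v|^{-\alpha}$. By \eqref{e:kernel},
\[
\sum_{v\in\Lambda_R}(1\wedge yf(v))\le|\Lambda_R|\wedge C\Delta X_ly\le Cn(1\wedge X_ly/N).
\]
Subadditivity now gives $\E[1\wedge sX_{l+1}]\le C\,\E[K(X_l,s)]$. The function $K(\cdot,s)$ is bounded, continuous, concave and nondecreasing, and vanishes at $0$. It therefore has the form $K(m,s)=\int(1\wedge rm)\,\nu(dr)$ for a positive measure $\nu$. Integrating the induction hypothesis against $\nu$ and using \eqref{e:step}, we get
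\[
\E[K(X_l,s)]\le(1+w)C^l\,\E[K(M_l,s)]\le4(1+w)C^l\,\E[1\wedge sM_{l+1}].
\]
This proves \eqref{e:concave}.

Apply \eqref{e:concave} to $X_i$ and then its analogue to $X'_j$. By \eqref{e:split}, the right side of \eqref{e:long} is at most $(1+w)(1+w')C^kq_k(R)$. Summing over $i$ and $R$ finishes the proof.
\end{proof}

In the rest of this section and in Section \ref{s:crit}, constants may depend on $k$.

\begin{proof}[Proof of Theorem \ref{t:series}]
The upper bound in \eqref{e:twosided} is Proposition \ref{p:compare}. For the lower bound, consider the annuli $\Lambda_{2kR}\setminus\Lambda_{kR}$ with $R\ge|x|$. They are disjoint and avoid $0$ and $x$. In each, choose $k-1$ disjoint sets of $R^d$ vertices, and view these as layers between $0$ and $x$. All distances involved are at most $4dkR$. Put $\beta=1\wedge\lambda(4dk)^{-\alpha}(1\wedge w\wedge w')$. Since $1-e^{-\beta y}\ge\beta(1-e^{-y})$, the graph on these layers dominates the layered graph with each edge retained independently with probability $\beta$. It thus contains a path of $k$ edges from $0$ to $x$ with probability at least $\beta^kq_k(R)$. Different annuli are independent under $\P^{w,w'}$, so
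\[
\P^{w,w'}(d_G(0,x)\le k)\ge1-\exp\Big(-\beta^k\sum_{R\ge|x|}q_k(R)\Big).
\]
This proves \eqref{e:twosided}. If $\sum_Rq_k(R)=\infty$, it also shows, by translation invariance, that $\diam G\le k$ almost surely. If the series converges, then \eqref{e:twosided} and dominated convergence give $\P(d_G(0,x)\le k)\to0$, so $\diam G>k$ almost surely. The latter two conclusions also hold for $k=1$.
\end{proof}

For $\tau>2$ put $a_j=\sum_{i=1}^jb^{-i}$. With $j=\lfloor(k-1)/2\rfloor$ and $j'=\lfloor k/2\rfloor$ we have
\[
j+j'+1=k,\qquad \sigma_k=a_j+a_{j'},\qquad ba_i=1+a_{i-1}.
\]

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
For $\tau\le2$ use \eqref{e:two}. Otherwise, by Theorem \ref{t:series}, it suffices to show that $q_k(R)\ge c$ for $k=D$. For $\tau\ge3$ we have $\Delta^{k-1}\ge N$, and \eqref{e:universal} applies.

Let $2<\tau<3$. Put $r=\alpha/\sigma_k\le d-\alpha$ and $t_i=R^{ra_i}$, so that $t_0=1$ and $t_jt_{j'}=N$. For $1\le i\le j'$ we have $t_{i-1}t_i\le N$ and
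\[
n\P(W\ge t_i)\,t_{i-1}t_i/N\ge c\Delta\,t_{i-1}t_i^{-b}=c\Delta R^{-r}\ge c.
\]
By \eqref{e:hub} and induction, $\P(M_i\ge t_i)\ge c$ for $i\le j'$. Now \eqref{e:split} gives $q_k\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
We may assume that $k=D-1\ge2$. By Theorem \ref{t:series} it suffices to show that $q_k(R)$ decays polynomially. We have $\sigma_k<\alpha/(d-\alpha)$. Decrease $b$ slightly, redefining $a_i$ and $\sigma_k$ accordingly, so that this inequality persists and $\E[W^{1+b}]<\infty$. Then $\psi(s)\le C\Delta s^b$ for all $s>0$. With $m_i=\Delta^{a_i}$ it follows that
\[
\psi^j(1/t)\le C(m_j/t)^{b^j},\qquad\text{and}\qquad m_jm_{j'}/N=R^{-\delta}\ \text{ for some }\delta>0.
\]
If $k$ is odd, then $j=j'$, and \eqref{e:q} gives $q_k\le CR^{-\delta b^j/2}$. If $k$ is even, take $t=m_jR^{\delta b/4}$. Since $n(m_j/N)^{1+b}=(m_jm_{j+1}/N)^b$, the bounds \eqref{e:q} and \eqref{e:tail} give
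\[
cq_k\le2\P(M_j>t)+K(t,t/N)\le2\psi^j(1/t)+Cn(t/N)^{1+b}\le CR^{-\delta b^{j+1}/4}+CR^{-\delta b/2}.\qedhere
\]
\end{proof}

\section{The critical curves: proof of Theorem \ref{t:crit}}\label{s:crit}
Theorem \ref{t:main}(2) gives $\diam G\ge D$. Equality holds for $\tau\le2$ by \eqref{e:two}, and for $\tau\ge3$ by Theorem \ref{t:main}(1). For $2<\tau<3$, apply Theorem \ref{t:main}(1) with a slightly larger exponent. This gives $\diam G\le D$ in the non-critical case and $\diam G\le D+1$ in the critical case. It remains to show that, in the critical case, $\diam G=D$ if and only if $T=\infty$.

If $D=2$, then $d/\alpha=\tau-1<2$. The claim follows from \eqref{e:two} and
\[
\sum_Rq_2(R)\le\sum_RR^d\,\E[(1\wedge W/R^\alpha)^2]\le C(1+\E[W^{d/\alpha}]).
\]
For $L(w)\asymp(\log w)^\kappa$ this moment is infinite exactly when $\kappa\ge-1$, as stated.

From now on $D\ge3$, so that $1<\gamma<2$. Let $j=\lfloor(D-1)/2\rfloor\ge1$, $p=b^j$ and $h=h_{j,R}$. Throughout, $R$ is large. In particular $\psi(1)>1$, so $\psi(s)\ge s$ on $[0,1]$. We use three standard facts on regular variation \cite[Section 1.5]{BGT}. By Karamata's theorem, $\phi(1/t)\asymp t\P(W>t)$ for $t\ge1$. By asymptotic inversion, $n\P(W>w_R)\to1$ and $w_R=N^{1/\gamma+o(1)}$. By Potter's bounds and the boundedness of $\phi$, for small $\varepsilon>0$ and all $u\ge1$,
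\begin{equation}\label{e:potter}
\phi(us)\le C_\varepsilon u^{b+\varepsilon}\phi(s)\quad(s>0),\qquad\quad\phi(s/u)\le C_\varepsilon u^{-b+\varepsilon}\phi(s)\quad(0<s\le1).
\end{equation}
Choose $m>1$ with $\psi^j(1/m)=1$. Then $h=1$ on $(0,m]$, and for $t\ge m$ all iterates $\psi^i(1/t)$ with $i\le j$ are at most $1$. Iterating \eqref{e:potter} shows that $m=\Delta^{a_j+o(1)}$ and that, for $u\ge1$,
\begin{equation}\label{e:hpotter}
h(t/u)\le C_\varepsilon u^{p+\varepsilon}h(t)\quad(t>0),\qquad\quad h(ut)\le C_\varepsilon u^{-p+\varepsilon}h(t)\quad(t\ge m).
\end{equation}

\begin{lemma}\label{l:tail}
For $1\le t\le w_R$ we have $\P(M_j\ge t)\ge ch(t)$.
\end{lemma}
\begin{proof}
For such $t$ we have $n\P(W\ge t)\ge c$. So \eqref{e:hub} gives $\P(M_{i+1}\ge t\mid M_i)\ge c(1\wedge M_i\psi(1/t))$. For $i=0$ this is the claim for one step. For $i\ge1$ put $t'=1\vee1/\psi(1/t)\in[1,t]$. By induction, $\P(M_{i+1}\ge t)\ge c\P(M_i\ge t')\ge ch_{i,R}(t')=ch_{i+1,R}(t)$.
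\end{proof}

\begin{lemma}\label{l:odd}
If $D=2j+1$, then $q_D\asymp1\wedge Q$, where $Q=\int_0^\infty h(t)h(N/t)\,dt/t$.
\end{lemma}
\begin{proof}
By \eqref{e:hpotter}, $h(N/y)\le C\int_{y/2}^yh(N/t)\,dt/t$ for $y>0$. Using \eqref{e:split} and then \eqref{e:tail} twice,
\[
q_D\le\E[h(N/M_j);M_j>0]\le C\int_0^\infty\P(M_j\ge t)h(N/t)\frac{dt}t\le CQ.
\]
For the converse, criticality gives $m=N^{1/2+o(1)}$. As $\gamma<2$, both $\sqrt N$ and $N/m$ are at most $w_R$. If $2m^2\ge N$, then $h(\sqrt N)\ge c$, so $q_D\ge c$ by Lemma \ref{l:tail}.

Suppose that $2m^2<N$, and let $Q'$ be the part of $Q$ coming from $[m,N/m]$. Each of the two other parts equals $\int_{N/m}^\infty h(t)\,dt/t\le Ch(N/m)$, whereas $[m,2m]$ contributes at least $ch(N/m)$. Hence $Q\asymp Q'$. By Lemma \ref{l:tail}, \eqref{e:tail} and \eqref{e:hpotter}, there is a constant $A>1$ with $\P(t\le M_j<At)\ge ch(t)$ for $t\in[m,N/m]$. Therefore
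\[
Q'\le C\int_m^{N/m}\P(t\le M_j<At,\ M_j'\ge N/t)\frac{dt}{t}\le C(\log A)\,\P(M_jM_j'\ge N)\le Cq_D.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:even}
If $D=2j+2$, then $q_D\asymp h(N/w_R)^2$.
\end{lemma}
\begin{proof}
Put $t_*=N/w_R\in[1,w_R]$, $h_*=h(t_*)$, $U=M_j/t_*$ and $U'=M_j'/t_*$. By \eqref{e:q}, $q_D\asymp\E[F(U,U')]$, where
\[
F(u,u')=1\wedge n\E[(1\wedge uW/w_R)(1\wedge u'W/w_R)].
\]
Since $F(1,1)\ge c$, Lemma \ref{l:tail} gives the lower bound.

For the upper bound we may assume $h_*<1$, so that $t_*>m$. By \eqref{e:tail} and \eqref{e:hpotter}, $\P(U\ge u)$ is at most $Ch_*u^{-p-\varepsilon}$ for $u\le1$, and at most $Ch_*u^{-p+\varepsilon}$ for $u\ge1$. Consequently
\begin{equation}\label{e:moments}
\E[U^r;U\le1]\le C_rh_*\quad(r>p),\qquad\quad\E[U^r;U\ge1]\le C_rh_*\quad(0<r<p).
\end{equation}
Also $F(u,u')\le nu'\phi(u/w_R)/w_R\le Cu'(u^{b-\varepsilon}\vee u^{b+\varepsilon})$ by \eqref{e:potter}. By symmetry it suffices to consider $U'\le U$.

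On $\{U'\le U\le1\}$ we have $F(U,U')\le C(UU')^r$ with $r=(1+b-\varepsilon)/2$. For small $\varepsilon$ we have $r>b\ge p$, so this event contributes at most $Ch_*^2$. On $\{U\ge1\}$, \eqref{e:tail} and \eqref{e:hpotter} give
\[
\E[F(U,U')\mid U]\le Ch(t_*/U^{b+\varepsilon})\le Ch_*U^{(b+\varepsilon)(p+\varepsilon)}.
\]
The exponent is less than $p$ for small $\varepsilon$, so \eqref{e:moments} again gives $Ch_*^2$.
\end{proof}

Each term of the series $T$ is finite, because $h_{j,R}(t)$ decays polynomially in $t$. So Lemmas \ref{l:odd} and \ref{l:even} and Theorem \ref{t:series} show that $\diam G=D$ if and only if $T=\infty$.

Finally, let $L(w)\asymp(\log w)^\kappa$. Theorem \ref{t:main} covers $\kappa\ge0$, so let $\kappa<0$. Put $\tilde\Delta=\Delta(\log R)^\kappa$ and $\tilde m_i=\tilde\Delta^{a_i}$. For $s$ between two fixed negative powers of $R$ we have $\psi(s)\asymp\tilde\Delta s^b$. Hence $\psi^j(1/t)\asymp(\tilde m_j/t)^p$ whenever $t/\tilde m_j$ lies between two fixed powers of $\log R$. For odd $D$ this gives $m\asymp\tilde m_j$ and
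\[
Q\asymp Q'\asymp(\log R)^{\kappa p\sigma_D}\log\log R.
\]
For even $D$ we have $w_R^{1+b}\asymp n(\log R)^\kappa$, and so
\[
(\tilde m_j/t_*)^{1+b}\asymp(\tilde m_j\tilde m_{j+1}/N)^b=(\log R)^{\kappa b\sigma_D},\qquad h_*^2\asymp(\log R)^{2\kappa pb\sigma_D/(1+b)}.
\]
In both cases the sum over scales diverges exactly when $\kappa\theta\sigma_D\ge-1$.\qed

\section{The line $\alpha=d$: proof of Theorem \ref{t:line}}\label{s:line}
Here $\alpha=d$ and $\E[W]<\infty$, and constants do not depend on path lengths. Since $\psi(s)\ge c\Delta(1\wedge s)$, we have $1\le J(R)<\infty$ for large $R$. By dominated convergence we may work under $\P^{w,w'}$ with $w,w'$ fixed.

\subsection*{Lower bound}
Let $j,m\ge0$ be integers with $j+m=J_x-1$. For $R\ge|x|$, the first $j+m$ iterates of $\psi$ at $R^{-d/2}$ are less than $1$. Hence $\psi^j(R^{-d/2})\le(c\Delta)^{-m}$. As $N^{-1/2}=\Delta^{1/2}R^{-d/2}$, concavity and \eqref{e:q} give $q_{2j+1}(R)\le2\Delta^{1/2}(c\Delta)^{-m}$. By Proposition \ref{p:compare}, for a constant $C_1>1$,
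\[
\P^{w,w'}(d_G(0,x)\le2j+1)\le(1+w)(1+w')\,C_1^{J_x}\sum_{R\ge|x|}(\log R)^{1/2-m}.
\]
Take $m=2+\lceil J_x\log C_1/\log\log|x|\rceil$. The right side is then $O\big(\sum_{R\ge|x|}(\log R)^{-3/2}\big)=o(1)$. So $d_G(0,x)\ge2J_x-2m$ with probability tending to one, and this bound is trivial if $m\ge J_x$. Thus
\begin{equation}\label{e:lower}
\P\big(d_G(0,x)\ge2J_x-6-CJ_x/\log\log|x|\big)\longrightarrow1.
\end{equation}

\subsection*{Upper bound}
Paths may now be long, and dividing the vertices into layers in advance would cost too much. We explore the graph instead. In this subsection $n=S^d$ and $\Delta=\log S$ refer to a large scale $S$. For a constant $c_1\in(0,1]$ define
\begin{gather}
\chi(s)=\E[W(1\wedge sW);W\le\sqrt n],\qquad y(s)=\log(s\sqrt n/\Delta^6),\notag\\
s_0=n^{-1/2},\qquad s_{i+1}=1\wedge c_1\max\{\Delta s_i,\ y(s_i)\chi(s_i)\}.\label{e:rec}
\end{gather}
Let $I=I(S)$ be the first index with $s_I=1$. For large $S$ the sequence is nondecreasing and $I+1\le\Delta$. We first show that $I$ controls the distance, and then compare $I$ with $J$.

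\begin{lemma}\label{l:explore}
If $c_1$ is small enough, then $\P^{w,w'}(d_G(0,x)\le2I(S)+3)\to1$ as $S\to\infty$, uniformly in $0<|x|\le S$.
\end{lemma}
\begin{proof}
Put $r_0=c_1\Delta$ and $r_j=s_{I+1-j}$ for $1\le j\le I+1$. The numbers $t_j=\Delta/r_j$ are nondecreasing and lie in $[1,\Delta\sqrt n]$. Let $V$ be the set of vertices of $\Lambda_S\setminus\{0,x\}$ with even coordinate sum.

We define generations $A_j$, starting from $A_0=\{0\}$. Let $X_j$ be the total weight of $A_j$, and $\mu_j=X_j\wedge t_j$. A vertex $v\in V$ not yet discovered joins $A_{j+1}$ if
\[
\xi_{uv}\le(\mu_j/X_j)\,\lambda W_uW_v|u-v|^{-d}\qquad\text{for some }u\in A_j.
\]
Such an edge is open. Put
\[
f_j(v)=\lambda\mu_j\sum_{u\in A_j\setminus\{v\}}\frac{W_u}{X_j}|u-v|^{-d},\qquad\text{so that}\quad\sum_{v\in V}f_j(v)\le C\Delta t_j
\]
by \eqref{e:kernel}. Let $\mathcal F_j$ be generated by $A_0,\dots,A_j$ and their weights. Given $\mathcal F_j$, the undiscovered vertices behave independently. The weight of such a vertex $v$ has law proportional to
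\[
\exp\Big(-z\sum_{i<j}f_i(v)\Big)\,\P(W\in dz),
\]
and given its weight $z$, it joins $A_{j+1}$ with probability $1-e^{-zf_j(v)}$. The tilted law has mean at most $\E[W]$, so $\E|A_{j+1}|\le C\Delta t_j$. By Markov's inequality, the event $E_j=\{|A_0\cup\dots\cup A_j|\le\Delta^4t_j\}$ fails with probability at most $C\Delta^{-2}$, for each $j\le I$.

Work on $E_j$, and fix $B\ge1$. Call $v\in V$ \emph{good} if it is undiscovered and $\sum_{i<j}f_i(v)\le1/B$. At most $\Delta^4t_j+C\Delta^2Bt_j\le Y:=\lceil2\Delta^4Bt_j\rceil$ vertices of $V$ are not good. So for $u\in A_j$, the $l$-th nearest good vertex $v$ satisfies $|u-v|^d\le C(l+Y)$. For $z\le B$ we have $z\mu_j\le Y$. Jensen's inequality for the probabilities $W_u/X_j$ therefore gives
\[
\sum_{v\text{ good}}(1\wedge zf_j(v))\ge cz\mu_j\sum_{l=1}^{|V|-Y}\frac1{l+Y}\ge cz\mu_j\log\frac{n}{\Delta^5Bt_j}.
\]
This is trivially true if $A_j$ is empty or the logarithm is negative. On $(0,B]$, the tilted law of a good vertex is at least $e^{-1}$ times the law of $W$. Hence, on $E_j$,
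\begin{equation}\label{e:laplace}
\E[e^{-sX_{j+1}}\mid\mathcal F_j]\le\exp\Big(-c\mu_j\,\E[W(1\wedge sW);W\le B]\,\log\frac{n}{\Delta^5Bt_j}\Big).
\end{equation}

We use this with $s=r_{j+1}\le1$ and two choices of $B$. If $B$ is a constant with $\P(W\le B)>0$, the exponent is at most $-c\mu_j\Delta r_{j+1}$. If $B=\sqrt n$, the logarithm equals $y(r_j)\ge y(r_{j+1})$, and the exponent is at most $-c\mu_jy(r_{j+1})\chi(r_{j+1})$. These constants do not depend on $c_1$. For small $c_1$, \eqref{e:rec} thus shows that the left side of \eqref{e:laplace} is at most $e^{-r_j\mu_j}\le e^{-r_jX_j}+e^{-\Delta}$. Iterating over $j=0,\dots,I$,
\[
\E\big[e^{-X_{I+1}/\sqrt n}\big]\le e^{-c_1\Delta w}+\Delta\big(e^{-\Delta}+C\Delta^{-2}\big)\longrightarrow0.
\]
So $X_{I+1}/\sqrt n\to\infty$ in probability.

Run the same exploration from $x$ on the vertices with odd coordinate sum, ending with total weight $X'_{I+1}$. The edges between the two last generations have not been examined. One of them is open with conditional probability at least $1-\exp(-cX_{I+1}X'_{I+1}/n)$, which tends to one in probability.
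\end{proof}

\begin{lemma}\label{l:IJ}
For every large scale $R$ there is a scale $S\ge R$ with
\[
I(S)\le J(R)+12+CJ(R)/\log\log R.
\]
\end{lemma}
\begin{proof}
Put $J=J(R)$, $\rho=\phi(R^{-d/2})$ and $\eta=\E[W;W>R^{d/2}]\le\rho$. If $\eta\le\rho/2$, take $S=R$. Otherwise, since $\sum_{S>R}(\log S)^{-2}<1$, we can choose a scale $S>R$ with
\[
\E[W;(S/2)^{d/2}<W\le S^{d/2}]\ge\eta/(\log S)^2.
\]
In both cases
\begin{equation}\label{e:chi}
\chi(s)\ge\rho/(2\Delta^2)\quad\text{for }s\ge2^{d/2}n^{-1/2},\qquad\quad\phi(s)\le\chi(s)+\eta\quad\text{for all }s.
\end{equation}
We may assume that $I>J+12$.

We first bound $y_i=y(s_i)$ from below. Since $s_7\ge(c_1\Delta)^7s_0$, we have $y_7\ge1$. Also $y_I\asymp\Delta$. The function $g(s)=\chi(s)/s$ is nonincreasing, and $g\ge c$ on $(0,1]$. By \eqref{e:rec}, for $7\le i\le I-2$,
\[
\tfrac13\log(\Delta g(s_i))\le y_{i+1}-y_i\le2\log(\Delta g(s_i)),
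\]
and the upper bound also holds for $i=I-1$. So from index $7$ on, no increment exceeds six times an earlier one. It follows that $y_i-y_7\ge\frac{i-7}{6I}(y_I-y_7)$ for $7\le i<I$. Hence
\begin{equation}\label{e:y}
y_i\ge c\Delta\,i/I\qquad\text{for }12\le i<I.
\end{equation}

By \eqref{e:chi}, $s_8\ge c_1\chi(s_7)\ge c\rho/\Delta^2$. So $s_{12}\ge(c_1\Delta)^4s_8\ge\Delta\rho$, which is at least $\eta$ and at least $\psi_R(R^{-d/2})$. For $12\le i\le I-2$ we therefore have $\phi(s_i)\le\chi(s_i)+s_i\le C\chi(s_i)$, and \eqref{e:y} gives $s_{i+1}\ge(ci/I)\psi_R(s_i)$, where we may take $c\le1$. By concavity, $\psi_R(us)\ge u\psi_R(s)$ for $u\le1$. Thus
\[
s_{J+11}\ge\psi_R^J(R^{-d/2})\prod_{i=12}^{J+10}\frac{ci}{I}\ge\frac{c^I\,I!}{I^I}\ge(c/e)^I.
\]
On the other hand, $1>s_{I-1}\ge(c_1\Delta)^{I-J-12}s_{J+11}$. Hence $I-J-12\le CI/\log\Delta$. The lemma follows, since $\Delta\ge\log R$ and $J\ge1$.
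\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Letting $S\to\infty$ in Lemma \ref{l:explore} with $x$ fixed shows that $G$ is connected. Apply Lemmas \ref{l:explore} and \ref{l:IJ} with a scale $R\ge|x|$ that attains $J_x$. Together with \eqref{e:lower}, this gives the estimate for $d_G(0,x)$.

Since $J_x\to J_\infty$ and distances are integers, \eqref{e:lower} gives $\diam G\ge2J_\infty-6$ almost surely. If $J_\infty<\infty$, fix $x$ and let $R\to\infty$ along scales with $J(R)=J_\infty$. The two lemmas then give $d_G(0,x)\le2J_\infty+27$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:line}]
Let $\Delta=\log R$ and $z_i=-\log\psi_R^i(R^{-d/2})$. Then $z_0=d\Delta/2$, and $J=J(R)$ is the first index with $z_J\le0$. Let $i<J$. If $\E[W^{1+\varepsilon}]<\infty$ with $\varepsilon<1$, then $z_{i+1}\ge\varepsilon z_i-\log\Delta-C$, so $J_\infty=\infty$.

In case (1), $\phi(s)\asymp s^b$ on $(0,1]$, so $z_{i+1}=bz_i-\log\Delta+O(1)$. Hence $b^iz_0-z_i\asymp\log\Delta$ for $1\le i\le J$. From $z_J\le0<z_{J-1}$ we get $b^J\Delta\asymp\log\Delta$, that is,
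\[
J=(\log\Delta-\log\log\Delta)/|\log b|+O(1).
\]
In case (2), $\phi(s)\asymp s\log(e/s)$, so $z_i-z_{i+1}=\log\Delta+\log(1+z_i)+O(1)$. This is $(2+o(1))\log\Delta$ while $z_i\ge\Delta/\log\Delta$, and after that $O(\Delta/\log^2\Delta)$ steps remain. So $J\sim d\Delta/(4\log\Delta)$. In case (3), $\phi(s)\asymp s$, so $z_i-z_{i+1}=\log\Delta+O(1)$ and $J\sim d\Delta/(2\log\Delta)$.

All three main terms are eventually increasing in $R$. Hence $J_x$ satisfies the same estimates with $\Delta=\log|x|$, and Theorem \ref{t:line} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKPS} I. Benjamini, H. Kesten, Y. Peres and O. Schramm, \emph{Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\dots$}, Ann. of Math. 160 (2004).
\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. 22 (1985).
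\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{CDK} S. Chatterjee, P. S. Dey and D. Kim, \emph{Phase transitions for inhomogeneous long-range first-passage percolation in a random vertex environment}, arXiv:2612.37068.
\bibitem{CL} F. Chung and L. Lu, \emph{The average distances in random graphs with given expected degrees}, Proc. Natl. Acad. Sci. USA 99 (2002).
\bibitem{CGS} D. Coppersmith, D. Gamarnik and M. Sviridenko, \emph{The diameter of a long-range percolation graph}, Random Structures Algorithms 21 (2002).
\bibitem{DHH} M. Deijfen, R. van der Hofstad and G. Hooghiemstra, \emph{Scale-free percolation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).
\bibitem{HH} N. Hao and M. Heydenreich, \emph{Graph distances in scale-free percolation: the logarithmic case}, J. Appl. Probab. 60 (2023).
\bibitem{HHJ} M. Heydenreich, T. Hulshof and J. Jorritsma, \emph{Structures in supercritical scale-free percolation}, Ann. Appl. Probab. 27 (2017); arXiv:1604.08180.
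\bibitem{HHZ} R. van der Hofstad, G. Hooghiemstra and D. Znamenski, \emph{Distances in random graphs with finite mean and infinite variance degrees}, Electron. J. Probab. 12 (2007).
\bibitem{HK} R. van der Hofstad and J. Komj\'athy, \emph{Explosion and distances in scale-free percolation}, arXiv:1706.02597.
\bibitem{LLPS} K. Lakis, J. Lengler, K. Petrova and L. Schiller, \emph{Improved bounds for graph distances in scale free percolation and related models}, APPROX/RANDOM 2024, LIPIcs 317, Article 74.
\bibitem{NR} I. Norros and H. Reittu, \emph{On a conditionally Poissonian graph process}, Adv. in Appl. Probab. 38 (2006).
\bibitem{Wu} T. Wu, \emph{A sharp leading order asymptotic of the diameter of a long range percolation graph}, arXiv:2211.16500.
\end{thebibliography}
\end{document}
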